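\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf A Counterexample to the Hydrodynamic Limit of Asymmetric Exclusion in an Ergodic Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under Euler scaling, the density of an asymmetric exclusion process is expected to converge to the entropy solution of a conservation law
\[
\partial_t\rho+\operatorname{div}G(\rho)=0 .
\]
This is known for homogeneous rates in every dimension, and for stationary ergodic rates on the line under a uniform irreducibility condition. We construct a stationary ergodic environment on $\Z^2$ in which the density, started from a product measure with a step profile, has no limit. The rates are bounded, of range two, uniformly almost periodic, and positive, though not uniformly so, between nearest neighbours.

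\noindent\textbf{AMS (2020) Subject Classification}: 60K35, 60K37, 82C22, 35L65.
\end{abstract}

\section{Introduction}

The asymmetric exclusion process is a basic model in the derivation of hyperbolic equations from particle dynamics. Its generator on $\{0,1\}^{\Z^d}$ is
\begin{equation}\label{gen}
\mathcal LF(\eta)=\sum_{u,v}p(u,v)\,\eta(u)(1-\eta(v))\,[F(\eta^{u,v})-F(\eta)],
\end{equation}
where $\eta^{u,v}$ is obtained by moving the particle at $u$ to $v$. The process has a hydrodynamic limit if its empirical density converges when space and time are rescaled by the same factor $N\to\infty$.

For translation invariant rates, the first result is due to Rost \cite{Rost}, and Rezakhanlou \cite{Rez} proved convergence to the entropy solution in every dimension. His proof uses explicit product invariant measures. Zero-range processes keep such measures under site disorder, and Benjamini, Ferrari and Landim \cite{BFL} used them to obtain a limit in random environment.

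For exclusion, disorder in general destroys the product structure. On the line, Sepp\"al\"ainen \cite{Sep} nevertheless proved the limit for totally asymmetric systems with site disorder. The closest work to ours is that of Bahadoran, Guiol, Ravishankar and Saada \cite{BGRS}. They treat uniformly irreducible attractive systems on $\Z$ in an arbitrary stationary ergodic environment, by means of the macroscopic stability property of Bramson and Mountford \cite{BM}. Finitely many homogeneous lanes, including weakly coupled ones, are studied in \cite{ABBS}. For symmetric rates, the diffusive limit exists in ergodic environments in every dimension, with no lower bound on the rates \cite{Fag}.

The methods of \cite{Sep,BGRS} rely on the order of the line. To our knowledge, it has remained open whether stationarity and ergodicity yield an Euler limit for \eqref{gen} when $d\ge2$. We show that they do not when $d=2$. A comparable failure is known for nonconvex Hamilton--Jacobi equations \cite{Zil}, but the planar exclusion process has no height function through which to use that result.

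We consider rates on $\Z^2$ under two hypotheses.

\medskip
\noindent\textbf{(H1)} $0\le p(u,v)\le1$, and $p(u,v)=0$ unless $v-u\in\{\pm e_1,\pm e_2,\pm2e_2\}$.

\noindent\textbf{(H2)} $p(u,v)>0$ whenever $|u-v|=1$.

\medskip
Throughout the paper, $c=10^{-9}$ and $\sigma=c/4$.

\begin{definition}
The \emph{step measure} is the product measure with density $c$ at the sites $(x,y)$ with $x\le0$, and density $1$ at the other sites. For the process with rates $p$ started from this measure, $\bar\rho_N(p)$ is the expected fraction of occupied sites in $(-\sigma N,0]\times(0,N]$ at time $N$.
\end{definition}

\begin{theorem}\label{main}
There is a stationary ergodic field of rates $p^\omega$ on $\Z^2$, satisfying (H1) and (H2) almost surely, such that every $p^\omega$ is a uniform limit of periodic fields and
\[
\liminf_{N\to\infty}\bar\rho_N(p^\omega)\le\frac35<\frac9{10}\le\limsup_{N\to\infty}\bar\rho_N(p^\omega).
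\]
The two bounds hold along deterministic sequences, uniformly in $\omega$. In particular, the rescaled empirical density does not converge in distribution, under either the quenched or the annealed law.
\end{theorem}

Our rates are not bounded away from zero. The theorem therefore does not decide the planar problem under the uniform irreducibility assumed in \cite{BGRS}.

The proof runs as follows. The step measure describes a dilute stream running into a jam. In a fixed periodic strip of the class considered below, the jam eventually fills almost the whole cross-section (Section 3). In Section 4 we join two copies of such a strip by a slow pump. At low density the pump moves almost all particles into the upper copy, so that on a suitable time scale the jam occupies only half of the rows. At the density of maximal current the pump is exactly balanced. The doubled strip thus has almost the same maximal current per row, and the operation can be repeated indefinitely. Section 5 carries out this iteration.

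\section{Preliminaries}

A \emph{ladder} is a strip $\Z\times\{1,\dots,W\}$ with rates that satisfy (H1) and have some horizontal period $P$. It is \emph{positive} if (H2) holds inside the strip. Each ordered pair $(u,v)$ with $p(u,v)>0$ is a \emph{bond} and carries a Poisson clock of rate $p(u,v)$. At a ring, a particle at $u$ jumps to $v$ if $v$ is empty.

Processes are always coupled by using the same clocks, which preserves order. A site where $\eta\ne\eta'$ holds a \emph{discrepancy}, whose sign is that of $\eta-\eta'$. A ring may move a discrepancy across its bond or annihilate two of opposite signs, but it never creates one. We use two elementary facts, with $V=100$.

\medskip
\noindent\textbf{(F)} A time-ordered chain of at least $(V-2)t$ rings of adjacent bonds starts, or ends, at a given site within a time $t\ge1$ with probability at most $2^{-t}$. Indeed, the expected number of chains of length $n$ is at most $(12t)^n/n!$. Thus particles, discrepancies and information travel at speed at most $V$, up to exponentially small errors.

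\noindent\textbf{(M)} In a positive ladder, given a discrepancy and a site $u$ at bounded distance, some bounded sequence of rings either produces an annihilation or leaves a discrepancy of the same sign at $u$. To find it, take a path to $u$ and advance the last discrepancy of that sign along it, using one of the two directions of each edge. A prescribed bounded sequence, with no other ring touching the columns involved, occurs in unit time with probability at least a constant times the product of its rates.

\medskip
A \emph{height function} satisfies $H_t(x)-H_t(x-1)=W^{-1}\sum_y\eta_t(x,y)$. It decreases by $1/W$ when a particle crosses the cut between columns $x$ and $x+1$ to the right, and increases by $1/W$ when one crosses to the left. Order the sites lexicographically. The \emph{span} of a bond is the closed interval of sites between its endpoints.

\begin{definition}
Let $\tau,R\ge1$. A ladder is \emph{$(\tau,R)$-stable} if, whenever the span of a bond $(u,v)$ contains discrepancies of both signs, an annihilation occurs within unit time and within $R$ columns of $u$ with probability at least $p(u,v)/\tau$.
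\end{definition}

By (M), every positive ladder is stable for some $\tau$ and $R$. The next three lemmas are versions of results in \cite{BM,BGRS}. We prove them because we need the dependence on $\tau$. They concern a $(\tau,R)$-stable ladder, and $C$ depends only on $W,P,R$.

\begin{lemma}\label{comp}
If $t\ge1$ and $H_0\le H_0'$ on $[x-Vt,x+Vt]$, then
\[
\E\,(H_s(x)-H'_s(x))_+^2\le C\tau t\qquad(0\le s\le t).
\]
\end{lemma}

\begin{proof}
By (F), we may change $\eta_0'$ outside the window so that it agrees with $\eta_0$ there. The exceptional event contributes $O(1)$, since $(H_s(x)-H_s'(x))_+$ is at most the number of rings across the cut. Now $H_0\le H_0'$ everywhere, and there are at most $Ct$ discrepancies.

List their signs in lexicographic order as $\iota_1,\iota_2,\dots$. Put $K_i=K_0+\iota_1+\dots+\iota_i$, where $K_0\le0$ is the value of $W(H-H')$ far to the left, and let
\[
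\Phi=\sum_{i:\ \iota_i=1}(K_i-W)_+ .
\]
Initially $\Phi=0$. If $W(H_s(x)-H_s'(x))=W+z$ with $z>0$, then $\Phi\ge z^2/2$, because $K_i$ climbs by unit steps.

A ring whose span contains at most one sign leaves the list, and hence $\Phi$, unchanged. Any other ring changes the list only inside its span and preserves the sum there, so it increases $\Phi$ by at most $C$. By stability, the expected number of such rings up to time $t$ is at most $C\tau$ times the expected total number of annihilations. The latter is at most $Ct$.
\end{proof}

\begin{lemma}\label{flux}
There is a Lipschitz function $G$ on $[0,1]$, with $G(0)=G(1)=0$, having the following property. Let $t\ge\tau$ and $\rho\in[0,1]$, and let $M^+$ and $M^-$ be the maximum and minimum of $H_0(x+y)-\rho y$ over $|y|\le Vt$. Then
\[
\big\|(H_t(x)-M^++tG(\rho))_+\big\|_2+\big\|(M^--tG(\rho)-H_t(x))_+\big\|_2\le C\tau^{1/6}t^{5/6}.
\]
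\end{lemma}

\begin{proof}
First fix an initial state with $|H_0(x)-\rho x|\le1$. Set $U(t)=\E H_t(0)$ and $e(t)=\tau^{1/6}t^{5/6}$.

Divide $[0,t]$ into intervals of length comparable to $s=\sqrt{\tau t}$, and resample the clocks in one of them. At its end, the largest change of height over $|x|\le Vt$ has second moment at most $C(s+\log t)^2$, by Poisson tail bounds. Lemma \ref{comp} bounds the mean square change of $H_t(0)$ by $C\tau t$. The Efron--Stein inequality then gives $\operatorname{Var}H_t(0)\le C\tau^{1/2}t^{3/2}$. By periodicity and Lemma \ref{comp},
\begin{equation}\label{conc}
\|H_t(x)-\rho x-U(t)\|_2\le C\tau^{1/4}t^{3/4}\quad\text{for all }x.
\end{equation}
Heights are $1$-Lipschitz. Applying \eqref{conc} on a grid of spacing about $e(t)$ yields
\[
\E\max_{|x|\le Vt}|H_t(x)-\rho x-U(t)|\le Ce(t).
\]
Restarting at time $t$ and using Lemma \ref{comp}, we obtain
\[
|U(t+t')-U(t)-U(t')|\le Ce(t)\qquad(0\le t'\le t).
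\]
Repeated splitting into nearly equal halves gives $|U(nt)-nU(t)|\le Cne(t)$ for all integers $n\ge1$. Since $U$ is Lipschitz, $U(t)/t$ has a limit $-G(\rho)$, and $|U(t)+tG(\rho)|\le Ce(t)$.

For a general initial state, compare with vertical translates of this process and use \eqref{conc}. The resulting estimate also shows that $G$ is $V$-Lipschitz. The empty and full states give $G(0)=G(1)=0$.
\end{proof}

We call $G$ the \emph{flux}, and extend it by zero outside $[0,1]$. The equation
\begin{equation}\label{HJ}
\partial_tg+G(\partial_xg)=0
\end{equation}
has a unique Lipschitz viscosity solution $\mathcal T_tg_0$ for each Lipschitz datum $g_0$, and these solutions obey the comparison principle \cite{Ish}.

\begin{lemma}\label{hydro}
If $N^{-1}H_0(Nx)\to g_0(x)$ locally uniformly along a sequence of initial states, then $N^{-1}H_{Nt}(Nx)\to\mathcal T_tg_0(x)$ locally uniformly in probability.
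\end{lemma}

\begin{proof}
We use the argument for monotone schemes \cite{BS}. Time increments of heights are dominated by Poisson counts, so the rescaled heights are tight and every limit $g$ is Lipschitz. By Lemma \ref{flux}, almost surely
\[
g(t,x)\le\max_{|y|\le Vh}\,[g(t-h,x+y)-\rho y]-hG(\rho)
\]
for all rational parameters with $0<h\le t$, and hence for all such parameters. Suppose a smooth $\varphi$ touches $g$ from above at $(t,x)$. Take $\rho=\partial_x\varphi(t,x)\in[0,1]$ and let $h\to0$. This gives $\partial_t\varphi+G(\partial_x\varphi)\le0$. The supersolution property is symmetric.
\end{proof}

A measure is \emph{periodic} if it is invariant under the horizontal shift by some positive multiple of $P$. For a configuration $\eta$ with invariant law, $j(\eta)$ denotes the mean current across a cut, divided by $W$. It is the same for all cuts, and is at most the mean density of any column. If the law is periodic, $\rho(\eta)$ denotes the mean density.

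Any limit point of the time-averaged laws started from the Bernoulli measure of density $\rho$ is periodic and invariant. By Lemma \ref{flux}, it has density $\rho$ and current $G(\rho)$. In particular $G(\rho)\le\rho$. Put
\[
\gamma=\max G,\qquad b=\min\{\rho\in[0,1]:G(\rho)=\gamma\}.
\]

\begin{lemma}\label{nu}
Consider a positive ladder.
\begin{itemize}
\item[(i)] There is a unique periodic invariant measure $\nu$ with density $b$ and current $\gamma$. Every periodic invariant measure of the coupled process with both marginals $\nu$ is carried by the diagonal.
\item[(ii)] The process started from $\nu$ is ergodic in time. Hence no other invariant measure is absolutely continuous with respect to $\nu$.
\item[(iii)] There is $\kappa>0$ such that every invariant law of a coupled pair $\eta\le\xi$, periodic or not, satisfies
\[
\PP(\eta(u)\ne\xi(u))\ge\kappa\,|j(\xi)-j(\eta)|\quad\text{for every site }u.
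\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Existence was noted above. Under a periodic invariant measure the empirical density $\hat\rho$ exists, and Lemma \ref{flux} gives $j=\E G(\hat\rho)$. If $j=\gamma$, then $\hat\rho\ge b$ almost surely. If also $\E\hat\rho=b$, then $\hat\rho=b$ almost surely.

Two such measures admit a periodic invariant coupling, by time averaging. In any such coupling the mean density of discrepancies is constant, so no annihilation occurs. By (M), the configurations are almost surely ordered, as in \cite[Chapter VIII]{Lig}. Their empirical densities agree, so by periodicity they coincide.

(ii) Start the coupled process from $\nu\otimes\nu$. By (i), the long-time averages of a local function along the two components agree. For a stationary Markov process such an average is a function of the initial state. The two averages are therefore independent and equal, hence constant.

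(iii) The difference of currents is bounded by a constant times the probability of a discrepancy in the column of $u$ or the next one. By (M) and invariance, this probability is at most a constant times $\PP(\eta(u)\ne\xi(u))$.
\end{proof}

A \emph{$\delta$-ladder} is a positive ladder in which certain rows, called \emph{fast}, have all their rightward rates equal to $1$, while all other rates are at most $\delta$.

\begin{lemma}\label{tasep}
There is $\delta\in(0,c^2/10)$ with the following property. On any $\delta$-ladder, let $(\eta,\xi)$ have a periodic law with invariant marginals. If $\eta\le\xi$, then
\[
j(\eta)\ge\tfrac14\rho(\eta)-(1-4j(\xi))-\tfrac15c^2 .
\]
If $\eta\ge\xi$, the same holds with $1-\rho(\eta)$ in place of $\rho(\eta)$.
\end{lemma}

\begin{proof}
It suffices to prove this row by row, with currents and densities averaged over a period. In a row that is not fast, both currents are at most $\delta$ in absolute value, and the inequality is trivial.

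Suppose the first inequality fails in a fast row along a sequence $\delta\to0$. Average the law of that row over shifts and take a limit. Its marginals are shift invariant and invariant for the totally asymmetric exclusion process on $\Z$. They are therefore mixtures of Bernoulli measures \cite[Theorem VIII.3.9]{Lig}, with empirical densities $z\le z'$. But
\[
z(1-z)-\tfrac14z+(2z'-1)^2\ge0,
\]
as one sees by separating the cases $z\le3/4$ and $z>3/4$. Taking expectations gives a contradiction. The second assertion is symmetric.
\end{proof}

We fix this $\delta$ from now on.

\begin{definition}
The set $\mathcal S$ consists of the $\delta$-ladders with $W\ge20/c^2$ and $\gamma\ge\frac14-\frac15c^2$.
\end{definition}

For these ladders $b\ge\gamma\ge1/5$.

\section{The jam in a fixed ladder}

For a ladder $A$, start from the step measure with its step after column $x_0$. Let $J_N(A,x_0)$ be the expected density in the columns $(x_0-\sigma N,x_0]$ at time $N$.

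\begin{theorem}\label{full}
If $A\in\mathcal S$, then $\liminf_{N\to\infty}\min_{x_0}J_N(A,x_0)\ge1-4c$.
\end{theorem}

The proof rests on a bound for the flux that is uniform over $\mathcal S$.

\begin{lemma}[Lower bound]\label{tent}
If $A\in\mathcal S$, then $G(\rho)\ge\frac14\min(\rho,1-\rho)-c^2$ for $0\le\rho\le1$.
\end{lemma}

\begin{proof}
Couple the Bernoulli measures of densities $\rho$ and $b$ monotonically, and take a limit point of the time-averaged laws. Its marginals are ordered and have currents $G(\rho)$ and $\gamma$. Apply Lemma \ref{tasep}, using $1-4\gamma\le\frac45c^2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{full}:}
By periodicity there are finitely many $x_0$ to consider. The limiting initial height is the convex function $\max(cx,x)$. By Hopf's formula \cite{BE}, the corresponding solution of \eqref{HJ} is
\[
g(t,x)=\max_{c\le\rho\le1}\,[\rho x-tG(\rho)].
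\]
Thus $g(1,0)\ge0$, and Lemma \ref{tent} gives
\[
g(1,0)-g(1,-\sigma)\ge\min_{c\le\rho\le1}\,[\sigma\rho+G(\rho)]\ge\sigma-c^2 .
\]
Divide by $\sigma$ and apply Lemma \ref{hydro}. \qed

\section{The jam in two weakly joined ladders}

\begin{theorem}\label{half}
Let $A\in\mathcal S$ have width $W$, and let $0<r\le\delta$ and $L_0>0$. There are a $\delta$-ladder $B$ and a time $L\ge L_0$ such that:
\begin{itemize}
\item[(i)] $B$ consists of two copies of $A$ and one row between them, all new rates are at most $r$, and the period of $B$ is a multiple of that of $A$;
\item[(ii)] $\gamma(B)\ge\gamma(A)-1/W$;
\item[(iii)] $J_L(B,x_0)\le0.55$ for every $x_0$.
\end{itemize}
\end{theorem}

In this section $P,G,\gamma,b,\nu,\kappa$ refer to $A$. We first define $B$. Let $m$ be a large multiple of $2P$, and let $\eps>0$. In column $i$, denote by $l_i$ the top site of the lower copy, by $q_i$ the middle site, and by $u_i$ the bottom site of the upper copy. Put
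\[
a=\nu(\eta(u_1)=1),\qquad a'=\nu(\eta(u_m)=1),\qquad a''=\nu(\eta(l_m)=1)=\nu(\eta(l_{m/2})=1).
\]
These numbers do not depend on $m$. They lie in $(0,1)$, by Lemma \ref{nu}(iii) applied to $\nu$ and the empty or full state. Define $\lambda$ and $\alpha$ by
\[
\lambda=\kappa\gamma/4,\qquad \alpha a=1-a'+\lambda .
\]
The following bonds are repeated with period $m$:
\[
\begin{array}{c|c|c|c|c|c}
q_i\to q_{i+1}\ (1\le i<m)&u_1\to q_1&q_m\to u_m&l_{m/2}\to q_{m/2}&q_m\to l_m&l_m\leftrightarrow u_m\\ \hline
r&\eps\alpha&\eps&\eps\lambda&\eps\mu&\eps\theta
\end{array}
\]
Every remaining nearest-neighbour rate is $\eps^2$. The new bonds other than those of rate $r$ are called \emph{slow}.

The sites $q_1,\dots,q_m$ form a \emph{queue}, whose length $n$ is its number of particles. It is \emph{packed} if they occupy its $n$ rightmost sites. After a slow ring, a queue is packed again in a time of bounded mean, so it is unpacked for a fraction $O(\eps)$ of the time.

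To choose $\mu$ and $\theta$, consider the birth and death chain on $\{0,\dots,m\}$ with rates
\begin{equation}\label{chain}
n\to n+1:\quad \alpha a+\lambda a''\mathbf 1_{\{n\le m/2\}},\qquad\qquad n\to n-1:\quad 1-a'+\mu(1-a'').
\end{equation}
Let $\pi_\mu$ be its stationary law. For $\mu\le\lambda/2$, the ratio of birth rate to death rate exceeds a constant larger than $1$. So $\pi_\mu(n\le m/2)$ is exponentially small in $m$. Put $\theta=\frac12\lambda a''\pi_0(n\le m/2)$, and consider the equation
\begin{equation}\label{balance}
\lambda a''\pi_\mu(n\le m/2)+\theta(a''-a')=\mu(1-a'')\pi_\mu(n\ge1).
\end{equation}
The left side is larger at $\mu=0$. For large $m$, the right side is larger at $\mu=m^{-4}$. Fix a solution $\mu$ and write $\pi=\pi_\mu$. Then
\begin{equation}\label{small}
0<\mu,\theta\le m^{-4}.
\end{equation}

Call the resulting ladder $B_\eps$. It is a $\delta$-ladder satisfying (i) for small $\eps$. Below we write $N=1/\eps$, and $o(1)$ refers to $\eps\to0$ with $m$ fixed. A process on one copy of $A$ is \emph{isolated} if it ignores the new bonds.

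\begin{lemma}\label{stable}
$B_\eps$ is $(C/\eps,2m)$-stable, with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Take two opposite discrepancies in the span of a bond. They can lie in different queues only if they are the endpoints of that bond. In that case one ring of the bond annihilates them, as required. In all other cases we produce an annihilation by a bounded sequence of rings, of which at most one has rate of order $\eps$ and the others have rates independent of $\eps$.

If both lie in one copy of $A$, use (M). If they lie in different copies, bring them to $l_m$ and $u_m$ and ring the bond between these sites. If they lie in the same queue, pack it. Packed configurations are ordered, so an annihilation occurs.

Finally, suppose one lies in a queue and the other in a copy of $A$. Pack the queue. If no annihilation occurs, we may assume that its lengths satisfy $n>n'$ and that the other discrepancy is negative. If it is in the upper copy, bring it to $u_1$ and ring $u_1\to q_1$. If it is in the lower copy, bring it to $l_m$ and ring $q_m\to l_m$. Since $n'<m$ and $n\ge1$, this ring annihilates it or moves it into the queue. In the second case, pack again.
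\end{proof}

Let $\zeta$ be the process on $B_\eps$ started from the Bernoulli measure of density $b$ on both copies, with independent packed queues whose lengths have law $\pi$. Let $\xi$ consist of two isolated stationary processes of law $\nu$, with initial states independent of $\zeta_0$.

\begin{lemma}\label{equil}
For every $T>0$ and every site $u$ of either copy,
\[
\frac1N\int_0^{TN}\PP(\zeta_s(u)\ne\xi_s(u))\,ds\to0 .
\]
\end{lemma}

\begin{proof}
Rescale space and time by $N$. Increments are dominated by Poisson counts, so the following empirical quantities are tight. Along a subsequence they converge jointly in law to bounded densities:
\begin{itemize}
\item $\rho_i(t,x)$, the density of $\zeta$ in copy $i=1,2$;
\item $f_n(t,x)$, the proportion of queues of length $n$;
\item $D_i(t,x)$, the space-time density of $|\zeta-\xi|$ in copy $i$;
\item $S_i(t,x)$, the net rate per site at which particles enter copy $i$ by slow bonds.
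\end{itemize}
The first two converge as paths, with weakly continuous limits starting from $b$ and $\pi_n$. The joint law is invariant under translations of $x$. We must show that $D_i=0$.

\textbf{Identification of $D_i$.}
Fix $t$ and $h,\ell>0$. At time $Nt$, cut copy $i$ into blocks whose length is a multiple of $m$ asymptotic to $\ell N$, with a uniformly random offset in $m\Z$. In each block, add or delete as few particles as possible to make the density $b$, up to rounding. The mean density of changes is at most $\E\int_0^1|\rho_i(t,x)-b|\,dx+o(1)$.

Let $\tilde\zeta$ be the isolated evolution of this configuration during a time $hN$. Its initial height is locally within $(\ell+o(1))N$ of a line of slope $b$. By Lemma \ref{flux}, its mean current is $\gamma+O(\ell/h)+o(1)$. Consider the time-averaged law of $(\tilde\zeta,\xi)$, and let $N\to\infty$ and then $\ell\to0$. Every limit point is periodic and invariant, and both its marginals have density $b$ and current $\gamma$. By Lemma \ref{nu}(i), it is carried by the diagonal.

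During this time, slow rings create a mean density $O(h)$ of discrepancies between $\zeta$ and $\tilde\zeta$. Hence
\[
\frac1h\,\E\int_t^{t+h}\!\!\int_0^1D_i\le\E\int_0^1|\rho_i(t,x)-b|\,dx+Ch .
\]
Integrate in $t$ and let $h\to0$. On the other hand $D_i\ge|\rho_i-b|$, since $\xi$ has the constant profile $b$. Thus, almost surely,
\begin{equation}\label{D}
D_i=|\rho_i-b|\quad\text{almost everywhere}.
\end{equation}

\textbf{Estimate of the sources.}
The bonds of rate $\eps^2$ do not contribute to the limit. The number of other slow jumps in a macroscopic rectangle may be replaced by its compensator, the normalized martingale being $O(N^{-1/2})$ in $L^2$. For a packed queue, each intensity is $\eps$ times a function of $n$ times $\zeta(u)$ or $1-\zeta(u)$, with $u$ in a copy of $A$. The net intensity from $l_m$ to $u_m$ is $\eps\theta(\zeta(l_m)-\zeta(u_m))$.

Replacing $\zeta$ by $\xi$ in these expressions costs $O(D_1+D_2)$. Then $\xi(u)$ may be replaced by its mean. Indeed, on time intervals of a large fixed length, $n$ is constant with probability $1-o(1)$, and the average of $\xi(u)$ is close to its mean in $L^1$ by Lemma \ref{nu}(ii).

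Up to $O(D_1+D_2)$, the vector $f$ therefore solves the forward equation of \eqref{chain}, and each $S_i$ is an affine function of $f$. For the lower copy this function vanishes at $\pi$, by \eqref{balance}. For the upper copy it then vanishes too, because particles are conserved and $\pi$ is stationary. Put
\[
\Lambda(t)=\sup_{s\le t}\Big(\sum_i\|\rho_i(s)-b\|_\infty+\sum_n\|f_n(s)-\pi_n\|_\infty\Big).
\]
By \eqref{D}, we have
\begin{equation}\label{source}
|S_i(t,x)|+|\partial_tf_n(t,x)|\le C\Lambda(t)\quad\text{almost everywhere}.
\end{equation}

\textbf{Estimate of $\rho_i$.}
Compare copy $i$, on $[Nt,N(t+h)]$, with its isolated evolution from time $Nt$. Each discrepancy changes the net number of crossings of a given cut by at most one. By (F), only $O(h^2N)$ discrepancies are created near enough to reach that cut. Let $g_t$ be a primitive of $\rho_i(t,\cdot)$. Lemma \ref{hydro} and conservation of mass give, for $y<x$,
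\[
g_{t+h}(x)-g_{t+h}(y)=\mathcal T_hg_t(x)-\mathcal T_hg_t(y)+\int_t^{t+h}\!\!\int_y^xS_i+O(h^2),
\]
with a deterministic constant independent of $x$ and $y$.

By comparison, $\mathcal T_h$ preserves the property that $g(\cdot+z)\le g+\beta z+e$ for all $z>0$. By \eqref{source}, if $g_t$ has this property with $(\beta,e)$, then $g_{t+h}$ has it with $(\beta+Ch\Lambda(t+h),\,e+Ch^2)$. Start from $(b,0)$, iterate, and let $h\to0$. We get $\rho_i(t,\cdot)\le b+C\int_0^t\Lambda$, and the lower bound is symmetric.

Together with \eqref{source}, this gives $\Lambda(t)\le C\int_0^t\Lambda$. Hence $\Lambda=0$, and $D_i=0$ by \eqref{D}.
\end{proof}

\begin{lemma}[Lower bound]\label{capacity}
$\liminf_{\eps\to0}\gamma(B_\eps)\ge\dfrac{2W}{2W+1}\,\gamma$.
\end{lemma}

\begin{proof}
The cut between columns $0$ and $1$ separates two queues. By Lemma \ref{equil}, the mean current of $\zeta$ across it, per row and per unit time on $[0,TN]$, tends to $2W\gamma/(2W+1)$. The initial state has a deterministic asymptotic density $\rho_*$. By Lemmas \ref{flux} and \ref{stable}, for large $T$ this current differs from the flux of $B_\eps$ at $\rho_*$ by at most $CT^{-1/6}+o(1)$. Here $C$ is independent of $T$ and $\eps$. Let $\eps\to0$ and then $T\to\infty$.
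\end{proof}

We next show that the pump drains the lower copy at low density.

\begin{lemma}[Upper bound]\label{drain}
Let $T=m^2$, and let $\eta$ start from the Bernoulli measure of density $c$ on both copies, with empty queues. If $m$ is large and then $\eps$ is small, there is $t_1\le TN$ at which the mean density of $\eta$ in the lower copy is at most $171Vc^2$.
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $m$. Since $c\le b$, we may take $\eta\le\zeta$. Let $n$ be the length of the queue of $\eta$ in columns $1,\dots,m$. Let $\Q$ be any limit point, as $\eps\to0$, of the law of $(\eta,\xi)$ at a uniform time in $[0,TN]$.

Under $\Q$ the queues are packed, and $\eta\le\xi$ on both copies by Lemma \ref{equil}. Since $n$ changes at rate $O(\eps)$, the law of $(\eta,\xi)$ on each copy, conditioned on $n$, is invariant for the isolated coupled dynamics. By Lemma \ref{nu}(ii), the conditional law of $\xi$ on each copy is $\nu$.

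\textbf{Estimate of the queue length.}
Let $z_n$ be the conditional mean density of $\eta$ in columns $1,\dots,m$ of the upper copy. By conservation of mass, $\sum_n\Q(n)z_n\le2c$. The conditional current in that copy is at most $z_n$, so Lemma \ref{nu}(iii) gives
\[
\Q(\eta(u_m)=1\mid n)\le a'-\kappa(\gamma-z_n).
\]
Also $\Q(\eta(u_1)=1\mid n)\le a$. For $n\ge1$, the conditional drift of $n$, in units of $\eps$, is therefore at most
\[
\alpha a+\lambda-(1-a')-\kappa(\gamma-z_n)=-\kappa(\gamma/2-z_n).
\]
The total jump rate of $n$ in these units is at most $C$. Dynkin's formula for $n^2$, which starts from zero, yields
\[
0\le-2\kappa\sum_n\Q(n)\,n\,(\gamma/2-z_n)+C .
\]
Thus $\frac\gamma2\E_\Q n\le2cm+C$. As $\gamma\ge1/5$,
\begin{equation}\label{long}
\Q(n>m/2)\le40c+C/m .
\end{equation}

\textbf{Estimate of the current for short queues.}
Let $j_n$ be the conditional current of $\eta$ in the lower copy. Per period, this copy starts with at most $mW$ particles and receives at most $(\mu+\theta)T+o(1)$ more in expectation. Counting the jumps $l_{m/2}\to q_{m/2}$ gives
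\[
\lambda\,\Q(\eta(l_{m/2})=1,\ n\le m/2)\le mW/T+\mu+\theta .
\]
Apply Lemma \ref{nu}(iii), conditionally on $n$, to the empty state and $\eta$. We obtain
\begin{equation}\label{jshort}
\sum_{n\le m/2}\Q(n)j_n\le C/m .
\end{equation}

\textbf{Estimate of the current for long queues.}
Let $\chi$ be the isolated process on the lower copy with the same initial state as $\eta$. By Lemma \ref{hydro}, its profile is $c$ at all macroscopic times. By \eqref{small}, the mean density of $(\eta-\chi)_+$ is at most $2/m^2+o(1)$ up to time $TN$.

Divide $[0,TN]$ into intervals of length $hN$. On each of them, $n$ is constant with probability $1-O(h)$. By (F), a particle that makes a net crossing of the cut between columns $0$ and $1$ to the right during the interval was in $[-VhN,0]$ at its start, or entered the copy there during the interval. The second kind number $O(h^2N)$ in expectation. The first kind number at most $VcWhN$, up to an error of mean at most $(C/m^2+o(1))hN$.

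Multiply by the indicator that $n>m/2$ at the start of the interval, take expectations, and sum over the intervals. Letting $\eps\to0$ and then $h\to0$, we get
\begin{equation}\label{jlong}
\sum_{n>m/2}\Q(n)j_n\le Vc\,\Q(n>m/2)+C/m^2 .
\end{equation}

By \eqref{long}--\eqref{jlong}, the $\Q$-current in the lower copy is at most $41Vc^2$ for large $m$. Since $\eta\le\xi$ and $j(\xi)=\gamma$, Lemma \ref{tasep} bounds its density by
\[
4(41Vc^2+c^2)\le170Vc^2 .
\]
This holds for every limit point $\Q$. For small $\eps$, the time average of the mean density is therefore below $171Vc^2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{half}:}
Take $B=B_\eps$ and $L=m^3N$, with $m$ large and then $\eps$ small. Then $L\ge L_0$ and (i) holds. Lemma \ref{capacity} gives (ii).

For (iii), measure columns from $x_0$, and let $\eta^*$ start from the step measure. Let $T$ and $t_1$ be as in Lemma \ref{drain}. By (F), at time $t_1$ and to the left of $-VTN$, the process $\eta^*$ agrees with probability $1-o(1)$ with the process started from the Bernoulli measure of density $c$ on all of $B$. That process dominates the one in Lemma \ref{drain}, with a mean excess of $c$ particles per column. Its mean density in the lower copy at time $t_1$ is thus at most
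\[
171Vc^2+c/W\le200Vc^2 .
\]

Let $\psi$ be the isolated process on the lower copy, started at time $t_1$ with exactly the columns $x>-VTN$ occupied. All leftward rates are at most $\delta$. So at time $L$ the expected number of its particles in $x\le0$ is at most $W(VTN+1+\delta L)$.

After time $t_1$, new particles of $(\eta^*-\psi)_+$ arise only at slow rings leading into the lower copy. By \eqref{small}, their expected number per period is at most $2/m+o(1)$. By (F), the particles of $(\eta^*-\psi)_+$ that lie in $(-\sigma L,0]$ at time $L$ originate in an interval of length at most $(2V+1)L$. The expected density of $\eta^*$ in this part of the lower copy is therefore at most
\[
\frac1\sigma\Big[(2V+1)\Big(200Vc^2+\frac2m\Big)+\frac Vm+\delta\Big]+o(1).
\]
With $V=100$, $c=10^{-9}$ and $\delta\le c^2$, this is less than $0.05$ for large $m$ and small $\eps$. Bounding the density by $1$ in the other $W+1$ rows gives (iii). \qed

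\section{Proof of Theorem \ref{main}}

We alternate between Theorems \ref{full} and \ref{half}, making each new modification too small to affect the scales already chosen. This way of producing non-convergence is used, for example, for principal eigenvalues in \cite{BXZZ}. It needs only continuity in the rates at a fixed scale.

\begin{lemma}\label{cont}
If $p$ and $p'$ satisfy (H1) on $\Z^2$, and $N\ge1$, then
\[
|\bar\rho_N(p)-\bar\rho_N(p')|\le CN^3\|p-p'\|_\infty+CN^22^{-N},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Use common clocks of rate $\min(p,p')$, and extra clocks for the difference. The first term bounds the probability of an extra ring within distance $VN$ of the box before time $N$. The second bounds, by (F), the probability that the box is influenced from farther away.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}:}

\textbf{Step 1:} (A sequence of ladders.)
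Let $A_0$ have width $W_0\ge20/c^2$, rightward rates $1$, all other nearest-neighbour rates $\delta$, and no longer jumps. The Bernoulli measures are invariant for it, so $\gamma(A_0)=(1-\delta)/4$ and $A_0\in\mathcal S$. Put $L_{-1}=1$ and $r_{-1}=\delta$.

Suppose $A_k\in\mathcal S$ has been chosen, with width $W_k$ and period $P_k$. By Theorem \ref{full}, choose $N_k\ge(k+1)W_k$ such that
\begin{equation}\label{up}
J_{N_k}(A_k,x_0)\ge0.99\quad\text{for all }x_0 .
\end{equation}
Next choose $0<r_k\le r_{k-1}$ with
\begin{equation}\label{rk}
r_k\max(N_k,L_{k-1})^3\le\frac1{k+1}.
\end{equation}
Theorem \ref{half}, with $r=r_k$, gives a ladder $A_{k+1}$ of width $W_{k+1}=2W_k+1$ and a time $L_k\ge(k+1)W_{k+1}$ such that
\begin{equation}\label{down}
J_{L_k}(A_{k+1},x_0)\le0.55\quad\text{for all }x_0 .
\end{equation}
Moreover,
\[
\gamma(A_{k+1})\ge\frac{1-\delta}4-\sum_{i\le k}\frac1{W_i}\ge\frac14-\frac{\delta}4-\frac2{W_0}\ge\frac14-\frac{c^2}5 .
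\]
Thus $A_{k+1}\in\mathcal S$, and the induction continues.

\textbf{Step 2:} (The environment.)
Define $p_k$ on $\Z^2$ by placing copies of $A_k$ between the rows $y\in(W_k+1)\Z$, with zero rates on all pairs touching or crossing these rows. This field is periodic under the lattice $\Gamma_k=P_k\Z\times(W_k+1)\Z$, and these lattices decrease.

The field $p_{k+1}$ differs from $p_k$ only by the new bonds at every second separating row. Each rate changes at most once, so $\|p_i-p_k\|_\infty\le r_k$ for $i\ge k$. Let $\Omega=\varprojlim\Z^2/\Gamma_k$, with its Haar measure. For $\omega=(\omega_k)\in\Omega$, set
\[
p_k^\omega(u,v)=p_k(u+\omega_k,v+\omega_k),\qquad p^\omega=\lim_{k\to\infty}p^\omega_k .
\]
Then $\|p^\omega-p_k^\omega\|_\infty\le r_k\to0$. Since $\Z^2$ has dense image in $\Omega$, its action by translations is ergodic. So $p^\omega$ is stationary and ergodic, and it satisfies (H1).

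A given row is a separating row of $p_k^\omega$ with probability $1/(W_k+1)$, which tends to zero. Almost surely, every pair of nearest neighbours therefore lies in a copy of some $A_k$. This proves (H2).

\textbf{Step 3:} (Non-existence of the limit.)
Under $p_k^\omega$, the copies of $A_k$ evolve independently. Complete copies cover all but a fraction $O(1/W_k+W_k/N_k)$ of the rows in $(0,N_k]$, and this fraction tends to zero. By \eqref{up}, \eqref{rk} and Lemma \ref{cont},
\[
\liminf_{k\to\infty}\ \inf_\omega\bar\rho_{N_k}(p^\omega)\ge0.99 .
\]
Apply the same argument to $p_{k+1}^\omega$ at time $L_k$, using \eqref{down} and $r_{k+1}L_k^3\to0$. It gives
\[
\limsup_{k\to\infty}\ \sup_\omega\bar\rho_{L_k}(p^\omega)\le0.55 .
\]
Every limit of the rescaled empirical measures has density at most $1$, so it does not charge the boundary of the box. Convergence in distribution would thus force the expected density in the box to converge. The last two inequalities exclude this, both for fixed $\omega$ and after averaging over $\omega$. \qed

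\begin{thebibliography}{99}

\bibitem{ABBS} G. Amir, C. Bahadoran, O. Busani and E. Saada, Hydrodynamics and relaxation limit for multilane exclusion process and related hyperbolic systems, preprint, 2025.

\bibitem{BGRS} C. Bahadoran, H. Guiol, K. Ravishankar and E. Saada, Euler hydrodynamics for attractive particle systems in random environment, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 403--424.

\bibitem{BXZZ} X. Bai, X. Xu, K. Zhang and M. Zhou, A counterexample for the principal eigenvalue of an elliptic operator with large advection, arXiv preprint, 2023.

\bibitem{BE} M. Bardi and L. C. Evans, On Hopf's formulas for solutions of Hamilton--Jacobi equations, \emph{Nonlinear Anal.} 8 (1984), 1373--1381.

\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991), 271--283.

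\bibitem{BFL} I. Benjamini, P. A. Ferrari and C. Landim, Asymmetric conservative processes with random rates, \emph{Stochastic Process. Appl.} 61 (1996), 181--204.

\bibitem{BM} M. Bramson and T. Mountford, Stationary blocking measures for one-dimensional nonzero mean exclusion processes, \emph{Ann. Probab.} 30 (2002), 1082--1130.

\bibitem{Fag} A. Faggionato, Hydrodynamic limit of simple exclusion processes in symmetric random environments via duality and homogenization, \emph{Probab. Theory Related Fields} 184 (2022), 1093--1137.

\bibitem{Ish} H. Ishii, Uniqueness of unbounded viscosity solution of Hamilton--Jacobi equations, \emph{Indiana Univ. Math. J.} 33 (1984), 721--748.

\bibitem{Lig} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, New York, 1985.

\bibitem{Rez} F. Rezakhanlou, Hydrodynamic limit for attractive particle systems on $\Z^d$, \emph{Comm. Math. Phys.} 140 (1991), 417--448.

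\bibitem{Rost} H. Rost, Non-equilibrium behaviour of a many particle process: density profile and local equilibria, \emph{Z. Wahrsch. Verw. Gebiete} 58 (1981), 41--53.

\bibitem{Sep} T. Sepp\"al\"ainen, Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process, \emph{Ann. Probab.} 27 (1999), 361--415.

\bibitem{Zil} B. Ziliotto, Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample, \emph{Comm. Pure Appl. Math.} 70 (2017), 1798--1809.

\end{thebibliography}
\end{document}
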